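\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Discrete minimal surfaces]{Discrete minimal surfaces: integrability of all quadrilateral critical points of the area functional}
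\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam showed that the discrete minimal surfaces obtained from P-nets are critical points of the total area. We determine all critical points among simply connected quadrilateral surfaces. They are the real parts of solutions to a matrix version of the lattice potential KdV equation. Each of them has a Weierstrass representation, an associated family, Goursat transforms and Darboux transforms. The surfaces from P-nets are fixed points of a Darboux transformation.

On a rectangular grid we assume only that adjacent faces have different normals. We solve the Euler--Lagrange equation by a linear problem of Hermite--Pad\'e type, and we prove that every critical point is an iterated Darboux transform of the discrete Enneper surface. On a large grid none of these critical points is a local minimum.
\end{abstract}

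\maketitle

\section{Introduction}

A smooth minimal surface is a critical point of the area, and locally it is the real part of a holomorphic null curve in $\C^3$. The second description solves the Euler--Lagrange equation of the first. It also produces the associated family and the other classical transformations. For discrete surfaces the two descriptions have led to different theories.

The variational theory goes back to Pinkall and Polthier \cite{PP}, who studied triangulated surfaces that are critical for the area. Their conjugates are non-conforming meshes \cite{Polthier} and so leave the class. The integrable theory goes back to the discrete isothermic surfaces of Bobenko and Pinkall \cite{BP96}. It has a Weierstrass representation and all the transformations, but it is not defined by an area functional.

Lam \cite{Lam} found surfaces that belong to both theories. He measured a non-planar quadrilateral by its vector area, as in \cite{AW}, and proved that if the Gauss map is a P-net \cite{BP99}, then a whole associated family of quadrilateral surfaces is critical for the total area. Other notions of minimal surfaces with non-planar faces have been defined through curvature or duality \cite{HSW,HY,Dellinger}. For the critical points themselves, the survey of Lam and Yasumoto \cite[Section 4.2]{LY} refers to the examples of \cite{Lam} and leaves open how far a Weierstrass representation exists.

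In this paper we replace Lam's sufficient condition by a necessary and sufficient one, for the same functional and for all simply connected quadrilateral surfaces.

First, we identify $\C^3$ with the trace-free $2\times2$ matrices and show that a surface is critical if and only if it is the real part of a map $\F$ which satisfies
\begin{equation}\label{eq:kdv}
(\F_3-\F_1)(\F_4-\F_2)=0
\end{equation}
on every face (Theorem \ref{thm:weierstrass}). This is the matrix lattice potential KdV equation with equal lattice parameters. It follows that every critical point has an associated family, Goursat transforms and Darboux transforms, which are again critical points with the same combinatorics (Corollary \ref{cor:family} and Theorem \ref{thm:darboux}). Lam's surfaces are solutions that coincide with one of their own Darboux transforms.

Second, we solve the equation on a grid of $k\times l$ faces. As in \cite{Lam}, adjacent faces are assumed to have different normals. Every critical point is then obtained from five power series by solving linear equations (Theorem \ref{thm:pade}). The critical points depend on $6(k+l)$ real parameters, whereas those from P-nets depend on at most $4(k+l)+5$. Nevertheless a single P-net generates all of them: every critical point is an iterated Darboux transform of the discrete Enneper surface (Theorem \ref{thm:main}).

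We also show where these results stop. The last statement fails in the presence of a vertex of degree six (Example \ref{ex:six}), and Theorem \ref{thm:classes} gives the complete invariant of a Darboux class for any finite combinatorics. The representation does not extend to triangulated surfaces (Remark \ref{rem:faces}). Finally, ``critical point'' cannot be improved to ``local minimum'' (Theorem \ref{thm:index}).

Several tools are borrowed. The conjugate surface is the conjugate harmonic function of linear discrete complex analysis \cite{Mercat,BG}, taken in the metric of the surface as in \cite{PP}. The Lax matrix and its use for Darboux transforms are standard for the lattice potential KdV equation and its noncommutative relatives \cite{NC,BS}; Schief \cite{Schief} related the vector equation to discrete isothermic surfaces. Hermite--Pad\'e problems are known to produce solutions of lattice equations \cite{ADV,Doliwa}. Our classification is modelled on the loop group description of harmonic maps \cite{DPW} and on the view of Darboux transformations as dressing \cite{TU}.

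In section \ref{sec:null}, we introduce null nets and locate the surfaces from P-nets among them.

In section \ref{sec:weierstrass}, we prove the Weierstrass representation of all critical points.

In section \ref{sec:darboux}, Darboux transforms are constructed and their classes are determined.

In section \ref{sec:grid}, we find all critical points on a grid.

In section \ref{sec:second}, we study the second variation.

\section{Notations}

\begin{definition}
A \emph{quadrilateral surface} $M=(V,E,F)$ is a locally finite decomposition of an oriented simply connected surface, possibly with boundary, into embedded quadrilaterals. We color the vertices black and white so that every edge joins different colors. The vertices of a face $\phi=(v_1,v_2,v_3,v_4)$ are listed in positive order with $v_1$ black. For a map $f$ on $V$ we write $f_j=f_{v_j}$ and
\[
\delta_\phi f(v_j):=f_{j+1}-f_{j-1}\qquad(j \bmod 4).
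\]
\end{definition}

\begin{definition}[\cite{Lam}]
The \emph{vector area} of $f:V\to\R^3$ on a face is
\[
\vec A_\phi=\frac12\sum_j f_j\times f_{j+1}=\frac12(f_3-f_1)\times(f_4-f_2).
\]
We call $f$ \emph{regular} if $\vec A$ vanishes nowhere. A choice of signs $\sigma:F\to\{\pm1\}$ then gives the \emph{Gauss map} $N=\sigma\vec A/|\vec A|$ and the \emph{total area} $\Area_\sigma(f)=\sum_\phi\sigma_\phi|\vec A_\phi|$. A \emph{critical point} is a regular $f$ at which the derivative of $\Area_\sigma$ with respect to each interior vertex vanishes. The Gauss map is \emph{non-degenerate} if $N_\phi\ne N_\psi$ whenever $\phi$ and $\psi$ share an edge.
\end{definition}

Moving a vertex $v$ of $\phi$ with velocity $\dot f_v$ changes $\sigma_\phi|\vec A_\phi|$ at the rate $\frac12\langle N_\phi,\dot f_v\times\delta_\phi f(v)\rangle$. Hence $f$ is critical if and only if
\begin{equation}\label{eq:EL}
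\sum_{\phi\ni v}N_\phi\times\delta_\phi f(v)=0\qquad\text{for every interior vertex }v.
\end{equation}

\begin{lemma}\label{lem:integrate}
Suppose vectors $\omega_\phi(v)$ are given for all $v\in\phi$, with $\omega_\phi(v_{j+2})=-\omega_\phi(v_j)$. There is a map $g$ on $V$ with $\delta g=\omega$ if and only if $\sum_{\phi\ni v}\omega_\phi(v)=0$ at every interior vertex. It is unique up to one additive constant for each color.
\end{lemma}

\begin{proof}
The condition is necessary because the sum telescopes. For the converse we use the medial graph, whose vertices are the edges of $M$ and whose edges are the corners $(v,\phi)$. It bounds one cell for each face and one for each interior vertex, and the resulting complex is a deformation retract of $M$. The 1-form which equals $\omega$ at the white corners and $0$ at the black corners is closed. It is therefore the differential of a function on $E$, unique up to a constant. This function is constant on the edges at each black vertex and defines $g$ there. The white vertices are treated in the same way.
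\end{proof}

We extend $\langle\,,\rangle$ and $\times$ bilinearly to $\C^3$ and identify
\[
X=(X_1,X_2,X_3)\quad\text{with}\quad\begin{pmatrix}X_3&X_1-iX_2\\X_1+iX_2&-X_3\end{pmatrix}.
\]
Scalars stand for multiples of the identity, so that $XY=\langle X,Y\rangle+iX\times Y$. A vector is \emph{null} if $\langle X,X\rangle=0$. A nonzero null vector has rank one, and a vector that is not null has the inverse $X/\langle X,X\rangle\in\C^3$. For nonzero $X,Y$ we have $XY=0$ if and only if $X$ and $Y$ are null and parallel. The sum of two null vectors is null if and only if they are parallel.

The null lines through the origin correspond bijectively to the points $N\in\mathbb S^2$ by
\[
\ell(N):=\{a-i\,N\times a \mid a\in\R^3,\ a\perp N\}.
\]
If $z\in\C$ is the stereographic projection of $N$, then $\ell(N)$ is spanned by $\nu(z):=(1-z^2,\,i(1+z^2),\,2z)$.

\section{Null nets}\label{sec:null}

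\begin{definition}
A map $\F:V\to\C^3$ is a \emph{null net} if on every face both diagonals are nonzero and \eqref{eq:kdv} holds. Equivalently, there are $N_\phi\in\mathbb S^2$ and $\tau_\phi\in\C\setminus\{0\}$ with
\[
0\ne\F_3-\F_1\in\ell(N_\phi),\qquad \F_4-\F_2=\tau_\phi(\F_3-\F_1).
\]
We call $N$ the \emph{Gauss map} of $\F$. The net is \emph{regular} if no $\tau_\phi$ is real, and its \emph{signs} are then $\sigma=\sign\Im\tau$.
\end{definition}

\begin{lemma}\label{lem:area}
Let $\F=f-i\tilde f$ be a null net, with $f$ and $\tilde f$ real. Then $\delta_\phi\tilde f=N_\phi\times\delta_\phi f$, and the vector area of $f$ is
\[
\vec A_\phi=\tfrac12\,(\Im\tau_\phi)\,|f_3-f_1|^2\,N_\phi .
\]
In particular $f$ is regular if and only if $\F$ is, and then $N=\sigma\vec A/|\vec A|$.
\end{lemma}

\begin{proof}
The first claim is the definition of $\ell(N_\phi)$. With $a=f_3-f_1\neq0$ we get $f_4-f_2=(\Re\tau_\phi)\,a+(\Im\tau_\phi)\,N_\phi\times a$, which gives the second.
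\end{proof}

\begin{example}[Surfaces from P-nets \cite{Lam}]\label{ex:pnet}
Suppose the edges carry signs $\mu=\pm1$ that alternate around each face. A \emph{P-net} assigns a number $z_\phi\in\C$ to each face, and to an additional face across each boundary edge, such that adjacent values differ and
\begin{equation}\label{eq:pnet}
\sum_\psi\frac{\mu_{\phi\psi}}{z_\psi-z_\phi}=0\qquad\text{for all }\phi\in F.
\end{equation}
The sum runs over the four neighbors of $\phi$. If $uv$ is the positively oriented edge of $\phi$ shared with $\psi$, Lam's formula reads
\begin{equation}\label{eq:lam}
\F_v-\F_u=\frac{\mu_{\phi\psi}}{z_\psi-z_\phi}\begin{pmatrix}1-z_\phi z_\psi\\ i(1+z_\phi z_\psi)\\ z_\phi+z_\psi\end{pmatrix}
=\mu_{\phi\psi}\Big(\frac{\nu(z_\phi)}{z_\psi-z_\phi}+\frac{\nu'(z_\phi)}2\Big).
\end{equation}
In the sum of two consecutive edges the terms with $\nu'$ cancel. So both diagonals are multiples of $\nu(z_\phi)$, and $\F$ is a null net whenever $\Re\F$ is regular.

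The P-net $z_{m,n}=m+in$ on the faces of the square lattice gives the \emph{discrete Enneper net}. It has $\tau\equiv i$, so it is regular with $\sigma\equiv1$, and its Gauss map is non-degenerate.
\end{example}

These examples are singled out by their complex edge lengths.

\begin{proposition}\label{prop:pnet}
A net of the form \eqref{eq:lam} satisfies $(\F_v-\F_u)^2=1$ on every edge. Conversely, suppose a null net has this property and its Gauss map is non-degenerate, with finite stereographic projection $z$. Then \eqref{eq:lam} holds on the interior edges with alternating signs, and \eqref{eq:pnet} holds on the faces without boundary edges.
\end{proposition}

\begin{proof}
We have $\langle\nu(z),\nu(w)\rangle=-2(z-w)^2$. Hence $\langle\nu,\nu'\rangle=0$ and $\langle\nu',\nu'\rangle=4$, which gives the first claim.

Conversely, two consecutive edge vectors of $\phi$ are $e$ and $p-e$, where $p$ is a nonzero multiple of $\nu(z_\phi)$. Their squares agree, so $\langle e,\nu(z_\phi)\rangle=0$. Thus $e=\alpha\nu(z_\phi)+\frac\mu2\nu'(z_\phi)$ with $\mu=\pm1$, and $\mu$ alternates around $\phi$. If the edge also belongs to $\psi$, then $\langle e,\nu(z_\psi)\rangle=0$ gives $\alpha=\mu/(z_\psi-z_\phi)$. Summing the four edges of $\phi$ yields \eqref{eq:pnet}.
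\end{proof}

\section{Weierstrass representation}\label{sec:weierstrass}

We now show that null nets account for all critical points.

\begin{theorem}\label{thm:weierstrass}
Let $M$ be a quadrilateral surface and $\sigma:F\to\{\pm1\}$. A map $f:V\to\R^3$ is a critical point of $\Area_\sigma$ if and only if $f=\Re\F$ for a regular null net $\F$ with signs $\sigma$. The net is unique up to one imaginary constant for each color.
\end{theorem}

\begin{proof}
Let $\F=f-i\tilde f$ be a regular null net with signs $\sigma$. By Lemma \ref{lem:area}, $f$ is regular and the sum in \eqref{eq:EL} equals $\sum_{\phi\ni v}\delta_\phi\tilde f(v)=0$.

Let $f$ be critical. By \eqref{eq:EL} and Lemma \ref{lem:integrate} there is $\tilde f:V\to\R^3$ with $\delta_\phi\tilde f=N_\phi\times\delta_\phi f$. Both diagonals of a face are nonzero and orthogonal to its vector area. Hence both diagonals of $\F=f-i\tilde f$ are nonzero elements of $\ell(N_\phi)$. Lemma \ref{lem:area} shows that $\F$ is regular with signs $\sigma$. It also shows that $f$ and $\sigma$ determine $\delta\tilde f$, which gives uniqueness.
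\end{proof}

After a rotation we can assume that the stereographic projection $z$ of the Gauss map is finite. The theorem then says that the critical points are exactly the maps given by
\[
\delta_\phi f(v)=\Re\left(h_\phi(v)\begin{pmatrix}1-z_\phi^2\\ i(1+z_\phi^2)\\2z_\phi\end{pmatrix}\right),
\]
where the nonzero numbers $h_\phi(v)$ satisfy $h_\phi(v_{j+2})=-h_\phi(v_j)$ and $h_\phi(v_2)/h_\phi(v_1)\notin\R$, and at every interior vertex
\[
\sum_{\phi\ni v}h_\phi(v)=\sum_{\phi\ni v}h_\phi(v)z_\phi=\sum_{\phi\ni v}h_\phi(v)z_\phi^2=0 .
\]

\begin{corollary}\label{cor:family}
Let $f=\Re\F$ be a critical point of $\Area_\sigma$. The surfaces $f^\theta=\Re(e^{i\theta}\F)$ of its \emph{associated family} are critical points of $\Area_\sigma$, and they all have the same vector area. The \emph{Goursat transforms} $\Re(B\F)$, $B\in SO(3,\C)$, are critical points of $\Area_\sigma$ as well.
\end{corollary}

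\begin{proof}
The nets $e^{i\theta}\F$ and $B\F$ are null with the same $\tau$ as $\F$. The factor $e^{i\theta}$ preserves $N$ and rotates $f_3-f_1$ about $N_\phi$, so Lemma \ref{lem:area} gives the same vector area.
\end{proof}

Applied to Example \ref{ex:pnet}, the corollary recovers Lam's theorem that the associated family of a P-net is critical.

\begin{remark}\label{rem:faces}
The construction of $\F$ used only that each face has an even number of edges and that all $\delta_\phi f(v)$ are orthogonal to $N_\phi$. So a critical point whose faces are planar polygons with an even number of edges is also of the form $\Re\F$ with $\delta_\phi\F\in\ell(N_\phi)$. For triangulated surfaces this fails. There the vectors $\delta_\phi\F$ are the edges, and $\delta_\phi\F\in\ell(N_\phi)$ forces adjacent triangles to have the same normal.
\end{remark}

\section{Darboux transformations}\label{sec:darboux}

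\subsection{Zero curvature representation}
For $X,Y\in\C^3$ and a scalar $t$ we define $4\times4$ matrices by their $2\times2$ blocks:
\[
U(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad S(t)=\begin{pmatrix}0&t\\1&0\end{pmatrix},\qquad L(X,Y;t)=U(Y)S(t)U(-X).
\]
Then $L(X,Y;t)L(Y,X;t)=t$ and $\det L=t^2$. On $\C^2\oplus\C^2$ we use the symplectic form
\[
\Omega\big((\xi,\eta),(\xi',\eta')\big)=\det(\xi,\eta')+\det(\eta,\xi').
\]
The graph $\Pi(X)=\{(X\eta,\eta)\}$ of a matrix $X$ is Lagrangian if and only if $\tr X=0$. The matrix $U(X)$ preserves $\Omega$, while $S(t)$ and $L$ multiply it by $t$. At $t=0$ we have
\begin{equation}\label{eq:L0}
L(X,Y;0)=\begin{pmatrix}Y\\1\end{pmatrix}\begin{pmatrix}1&-X\end{pmatrix},
\end{equation}
whose image is $\Pi(Y)$. The following is the usual Lax pair of the lattice potential KdV equation \cite{NC}, with matrix entries.

\begin{lemma}\label{lem:lax}
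For $X_1,\dots,X_4\in\C^3$ and scalars $a,b$, the equation
\[
L(X_1,X_2;a)L(X_2,X_3;b)=L(X_1,X_4;b)L(X_4,X_3;a)
\]
holds if and only if $(X_3-X_1)(X_4-X_2)=a-b$.
\end{lemma}

\begin{proof}
Put $p=X_3-X_1$ and $q=X_4-X_2$. Since $S(a)U(p)S(b)=\left(\begin{smallmatrix}a&0\\p&b\end{smallmatrix}\right)$, the equation is equivalent to
\[
\begin{pmatrix}a&0\\p&b\end{pmatrix}U(q)=U(q)\begin{pmatrix}b&0\\p&a\end{pmatrix}.
\]
This means $pq=qp=a-b$. If $pq$ is a scalar, then $p\times q=0$ and so $qp=pq$.
\end{proof}

For $\F:V\to\C^3$ and an oriented edge $uv$ we put $L_{uv}(t)=L(\F_u,\F_v;t)$. Taking $a=b=t$, we see that $\F$ solves \eqref{eq:kdv} if and only if the connection $t^{-1/2}L_{uv}(t)$ is flat for all $t\neq0$. By Theorem \ref{thm:weierstrass}, this is a zero curvature representation of the Euler--Lagrange equation \eqref{eq:EL}.

\subsection{Darboux transforms}

\begin{definition}
A map $\hF:V\to\C^3$ is a \emph{Darboux transform} of $\F$ with parameter $c\in\C\setminus\{0\}$ if on every edge $uv$
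\begin{equation}\label{eq:darboux}
(\hF_u-\F_v)(\hF_v-\F_u)=c.
\end{equation}
\end{definition}

The condition is symmetric in $u,v$ and in $\F,\hF$, and it is invariant under common translations. Proposition \ref{prop:pnet} characterizes the nets from P-nets as those that are their own Darboux transforms with $c=-1$.

Write $y_{uv}=\hF_u-\F_v$, so that $y_{uv}=c\,y_{vu}^{-1}$. For any two neighbors $u,w$ of a vertex $v$ we obtain
\begin{equation}\label{eq:diagonal}
\hF_w-\hF_u=c\,(y_{vw}^{-1}-y_{vu}^{-1})=c\,y_{vu}^{-1}(\F_w-\F_u)\,y_{vw}^{-1}.
\end{equation}

\begin{theorem}\label{thm:darboux}
Let $\F$ be a regular null net and $o$ a vertex. For almost every $(c,x)\in\C\times\C^3$ there is a unique Darboux transform $\hF$ with parameter $c$ and $\hF_o=x$, and it is a regular null net. Hence $\Re\hF$ is a critical point of the total area. If $M$ is finite, then $\hF$ has the same signs as $\F$ for a non-empty open set of $(c,x)$.
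\end{theorem}

\begin{proof}
We have
\[
L_{uv}(c)\begin{pmatrix}\hF_v\\1\end{pmatrix}=\begin{pmatrix}c+\F_v\,y_{vu}\\y_{vu}\end{pmatrix}.
\]
So \eqref{eq:darboux} is equivalent to $L_{uv}(c)\Pi(\hF_v)=\Pi(\hF_u)$. By flatness, $\Pi(x)$ extends uniquely from $o$ to a parallel family of Lagrangian planes. The graphs form a Zariski open subset of the Lagrangian Grassmannian, which is irreducible, and parallel transport is an automorphism of this variety. So the plane at a given vertex is a graph unless $x$ lies in a proper algebraic subset. Since $V$ is countable, existence and uniqueness follow.

By \eqref{eq:diagonal} the diagonals of $\hF$ are nonzero. Since $y_{23}^{-1}y_{32}^{-1}=1/c$, it also gives
\[
(\hF_3-\hF_1)(\hF_4-\hF_2)=c\,y_{21}^{-1}(\F_3-\F_1)(\F_4-\F_2)\,y_{34}^{-1}=0.
\]
Thus $\hF$ is a null net, and each $\hat\tau_\phi$ is a rational function of $(c,x)$.

Now take a real unit vector $n$, put $(c,x)=(r^2,rn)$ and let $r\to\infty$. We have $n^{-1}=n$ and $\hF_u=\F_v+r^2(\hF_v-\F_u)^{-1}$. By induction along a path, each $\hF_v$ is defined for large $r$ and $\hF_v/r\to n$. Then \eqref{eq:diagonal} gives $\delta_\phi\hF\to n(\delta_\phi\F)n$, and so $\hat\tau_\phi\to\tau_\phi$. Therefore $\Im\hat\tau_\phi$ is not identically zero and vanishes only on a set of measure zero. If $M$ is finite and $r$ is large, it has the sign of $\Im\tau_\phi$ for all $\phi$, and this persists for nearby parameters.
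\end{proof}

\subsection{Darboux classes}
Suppose $M$ is finite. Two regular null nets are \emph{Darboux equivalent} if a finite chain of Darboux transformations through regular null nets leads from one to a translate of the other.

We fix a vertex $o$ and \emph{normalize} all nets by a translation so that $\F_o=0$. Let $\OO=\C[[t]]$. For a solution of \eqref{eq:kdv} and a shortest path $o,u_1,\dots,u_d=v$ we put
\[
\Psi_v=L_{ou_1}(t)L_{u_1u_2}(t)\cdots L_{u_{d-1}v}(t),\qquad \Lambda_v=\Psi_v\,\OO^4 .
\]
By flatness, $\Psi_v$ does not depend on the shortest path. We call the modules $\Lambda_v$ the \emph{lattices} of $\F$. The lattice $\Lambda_v$ has codimension $2d$ in $\OO^4$ and contains $t^d\OO^4$. Let $G\subset GL(4,\OO)$ be the group of matrices that multiply $\Omega$ by a unit of $\OO$.

\begin{lemma}\label{lem:dressing}
A normalized null net is determined by its lattices. If $\hF$ is its Darboux transform with parameter $c$ and $\hF_o=x$, then $\hF-x$ has the lattices $T(c,x)\Lambda_v$, where
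\[
T(c,x)=U(-x)S(t-c)U(-x)\in G.
\]
\end{lemma}

\begin{proof}
Let $u$ precede $v$ on a shortest path. By \eqref{eq:L0}, the module $\Psi_u^{-1}\Lambda_v=L_{uv}\OO^4$ reduces modulo $t$ to $\Pi(\F_v)$. So $\F_v$ and $\Psi_v$ are determined by induction.

Put $K_v=L(\F_v,\hF_v;t-c)$. It lies in $G$ because $t-c$ is a unit. Lemma \ref{lem:lax}, applied to $\F_u,\F_v,\hF_v,\hF_u$ with $a=t$ and $b=t-c$, gives $L_{uv}K_v=K_u\hat L_{uv}$. Hence $\hat\Psi_v\OO^4=K_o^{-1}\Lambda_v=S(t-c)U(-x)\Lambda_v$. The translation by $-x$ replaces $\hat\Psi_v$ with $U(-x)\hat\Psi_vU(x)$.
\end{proof}

Let $D$ be the largest distance of a vertex from $o$. The action of $G$ on the lattices factors through the group $\bar G$ of symplectic similitudes over $\OO/t^D$ modulo scalars. Every unit of $\OO/t^D$ is a square, so $\bar G$ is a quotient of $Sp(4,\OO/t^D)$. It is a connected complex linear algebraic group with Lie algebra $\mathfrak{sp}(4,\OO/t^D)$.

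\begin{lemma}\label{lem:generate}
There is $r$ such that every element of $\bar G$ is a product of $2r$ elements $T(c,x)$.
\end{lemma}

\begin{proof}
We use the following fact \cite[Proposition 2.2]{Borel}. Suppose a subset $B$ of an algebraic group is the image of an irreducible variety under a morphism, contains the identity and is closed under inversion. Then $B$ generates a closed connected subgroup $H$, and $H=B^r$ for some $r$.

In $\bar G$ we have $T(c,x)^{-1}=T(c,-x)$. So the fact applies to the set $B$ of all products $T(c,x)T(c',x')$. Differentiating $T(c,0)T(c,-\varepsilon y)$ at $\varepsilon=0$ shows that the Lie algebra of $H$ contains
\[
\begin{pmatrix}0&y\\(t-c)^{-1}y&0\end{pmatrix}=\begin{pmatrix}0&y\\0&0\end{pmatrix}-\sum_{j<D}c^{-j-1}\begin{pmatrix}0&0\\t^jy&0\end{pmatrix}
\]
for all $y\in\C^3$ and $c\neq0$. The powers of $c$ are linearly independent, so it contains all trace-free lower left blocks over $\OO/t^D$. The group $H$ is normalized by $T(c,0)=S(t-c)$, so the same holds for the upper right blocks. The bracket of an upper block $y$ and a lower block $y'$ is $\diag(yy',-y'y)$, and the products $yy'$ span all $2\times2$ matrices. We obtain a free module of rank $3+3+4=10$, which is all of $\mathfrak{sp}(4,\OO/t^D)$. Hence $H=\bar G$.
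\end{proof}

\begin{theorem}\label{thm:classes}
Two regular null nets $\F,\F'$ on a finite quadrilateral surface are Darboux equivalent if and only if there is $g\in G$ with $\Lambda'_v=g\Lambda_v$ for all $v\in V$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:dressing}. Suppose it holds. Call a sequence $(c_j,x_j)_{j=1}^{2r}$ \emph{good} for $\F$ if the $2r$ successive Darboux transforms, each normalized before the next step, exist and are regular. The good sequences form a semialgebraic set. By Theorem \ref{thm:darboux} and Fubini's theorem it has full measure, so it is dense. By Lemma \ref{lem:generate}, the corresponding products $T(c_{2r},x_{2r})\cdots T(c_1,x_1)$ form a dense semialgebraic subset $W\subset\bar G$. We define $W'$ in the same way for $\F'$.

A dense semialgebraic subset of $\bar G$ contains a dense open set. So $W$ meets $W'g$, and there are $w\in W$ and $w'\in W'$ with $w\Lambda_v=w'\Lambda'_v$ for all $v$. By Lemma \ref{lem:dressing} the two chains end at the same normalized net. We follow the first chain and then the second one backwards.
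\end{proof}

\begin{example}\label{ex:six}
Not every Darboux class contains a net from a P-net, even if all interior vertices have even degree. By Proposition \ref{prop:pnet}, in such a net the neighbors of a vertex lie on a quadric
\[
\alpha\langle X,X\rangle+\langle\beta,X\rangle+\gamma=0,\qquad(\alpha,\beta,\gamma)\ne0.
\]
A Darboux transformation moves the neighbors of $v$ by the map $X\mapsto\F_v+c(\hF_v-X)^{-1}$, which preserves this property.

Take null vectors $p,q,r$ whose pairwise inner products equal $1$. The points
\[
p+q+r,\quad -p+q+r,\quad -p-q+r
\]
followed by their negatives form a hexagon with null edges. We use them as the neighbors of a vertex of degree six and complete the six faces with $\tau=i$. The result is a regular null net with non-degenerate Gauss map. A quadric as above through the six points has $\beta=0$ by central symmetry. It then satisfies $6\alpha+\gamma=-2\alpha+\gamma=0$, which is impossible.
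\end{example}

\section{Critical points on a grid}\label{sec:grid}

We now consider the grid with vertices $V=\{0,\dots,k\}\times\{0,\dots,l\}$, where $k,l\geq2$ and $o=(0,0)$. For $v=(m,n)$ we put $|v|=m+n$ and
\[
D_v=\diag(1,t^m,t^n,t^{m+n}).
\]
We write $u\to v$ if $v-u$ is $(1,0)$ or $(0,1)$.

If $u,v,w$ are consecutive vertices on a grid line, then $\F_w-\F_u$ is the sum of diagonals of two adjacent faces. So the Gauss map of a null net is non-degenerate if and only if
\begin{equation}\label{eq:nondeg}
\F_w-\F_u\ \text{ is invertible whenever } w-u\in\{(2,0),(0,2)\}.
\end{equation}

\subsection{The general solution}

\begin{definition}
\emph{Weierstrass data} are two formal power series $X(t),Y(t)$ with coefficients in $\C^3$ such that $(Y-X)^2=0$ and $X(0)\ne Y(0)$. For $(m,n)\in V$ we look for a monic $2\times2$ matrix polynomial
\[
P_{m,n}(s)=A(s^2)+sB(s^2)=s^{m+n}+\F_{m,n}\,s^{m+n-1}+\cdots
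\]
such that the polynomials $A(t),B(t)$ satisfy
\begin{equation}\label{eq:pade}
A-XB=O(t^m),\qquad A-YB=O(t^n),\qquad (Y-X)(A-XB)=O(t^{m+n}).
\end{equation}
Here $P_{0,0}=1$ and $\F_{0,0}=0$. The data are \emph{normal} if this linear problem has a unique solution for every $(m,n)\in V$.
\end{definition}

We identify $\OO^4$ with $\C^2[[s]]$ by $(\xi,\eta)\mapsto\xi(s^2)+s\eta(s^2)$, so that $t=s^2$. Let $H_d$ be the subspace of polynomials in $s$ of degree less than $d$. It has dimension $2d$.

The conditions \eqref{eq:pade} say that the columns of $P_{m,n}$ lie in a certain submodule $\Sigma_{m,n}\subset\OO^4$. To describe it, choose $e\in\C^2$ such that $e':=(Y-X)e$ does not vanish at $t=0$. Then $(Y-X)e'=0$, so $e',e$ is a basis of $\OO^2$ and
\begin{equation}\label{eq:basis}
g_0=(Xe',e'),\qquad g_1=(Ye,e),\qquad g_2=(Xe,e),\qquad g_3=(e,0)
\end{equation}
is a basis of $\OO^4$. For $(\xi,\eta)=\sum c_jg_j$ we find
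\[
\xi-X\eta=c_1e'+c_3e,\qquad\xi-Y\eta=-c_2e'+c_3e,\qquad(Y-X)(\xi-X\eta)=c_3e'.
\]
The graphs $\Pi(X)$ and $\Pi(Y)$ over $\OO$ are spanned by $g_0,g_2$ and by $g_0,g_1$. Therefore
\begin{equation}\label{eq:sigma}
\Sigma_{m,n}=(g_0,g_1,g_2,g_3)D_{m,n}\OO^4=\big(\Pi(X)\cap\Pi(Y)\big)+t^m\Pi(Y)+t^n\Pi(X)+t^{m+n}\OO^4 .
\end{equation}
So $\Sigma_v$ has codimension $2|v|$, and the data are normal if and only if $\Sigma_v\cap H_{|v|}=0$ for all $v$. Moreover
\begin{equation}\label{eq:gram}
\Omega(g_0,g_3)=\Omega(g_1,g_2)=\det(e',e),
\end{equation}
and $\Omega$ vanishes on the other four pairs of basis vectors.

The next lemma shows how monic polynomials arise from a net.

\begin{lemma}\label{lem:columns}
Let $\F$ be a normalized solution of \eqref{eq:kdv}. Let $\chi_v$ be the first block column of $\Psi_v$, regarded as a $2\times2$ matrix polynomial in $s$. For $u\to v\to w$ we have
\begin{equation}\label{eq:recurrence}
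\Psi_vU(\F_u)=(\chi_v,\,t\chi_u),\qquad \chi_w=\chi_v(\F_w-\F_u)+t\chi_u .
\end{equation}
Furthermore $\chi_v=s^{|v|}+\F_v\,s^{|v|-1}+\cdots$ and $\OO^4=H_{|v|}\oplus\Lambda_v$ for all $v$.
\end{lemma}

\begin{proof}
For any $u\to v$ we have $\Psi_vU(\F_u)=\Psi_uU(\F_v)S(t)$, and multiplication by $U$ from the right does not change the first block column. Hence $\Psi_uU(\F_v)=(\chi_u,\chi_v)$ and $\Psi_vU(\F_u)=(\chi_v,t\chi_u)$. It follows that $(\chi_v,\chi_w)=(\chi_v,t\chi_u)U(\F_w-\F_u)$, which is the recurrence. It starts with $\chi_o=1$ and $\chi_v=s+\F_v$ for $|v|=1$, and the two leading coefficients follow by induction.

The two bases just found show that the columns of $\chi_u$ give a $\C$-basis of $\Lambda_u/\Lambda_v$. So the columns of the $\chi_u$, with $u$ running through the vertices before $v$ on a shortest path, give a basis of $\OO^4/\Lambda_v$. They are also a basis of $H_{|v|}$.
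\end{proof}

The main step is to diagonalize all lattices of a net in a single basis. In the language of buildings, they lie in one apartment. Each basis vector comes from one corner of the grid.

\begin{lemma}\label{lem:apartment}
Let $\F$ be a normalized null net with non-degenerate Gauss map. Then there is a basis $g_0,\dots,g_3$ of $\OO^4$ such that $\Omega(g_0,g_1)=\Omega(g_0,g_2)=0$ and
\[
\Lambda_v=(g_0,g_1,g_2,g_3)D_v\OO^4\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
We number the corners $\gamma_0=(k,l)$, $\gamma_1=(0,l)$, $\gamma_2=(k,0)$, $\gamma_3=(0,0)$. Let $\Phi_v^j$ be the product of the matrices $L$ along a shortest path from $v$ to $\gamma_j$. By flatness it does not depend on the path.

Fix an interior vertex $u$ and a shortest path $u=u_0,u_1,\dots,u_d=\gamma_j$ with exactly one turn. By \eqref{eq:L0},
\[
\Phi_u^j(0)=\begin{pmatrix}\F_{u_1}\\1\end{pmatrix}(\F_{u_2}-\F_{u_0})(\F_{u_3}-\F_{u_1})\cdots(\F_{u_d}-\F_{u_{d-2}})\begin{pmatrix}1&-\F_{u_{d-1}}\end{pmatrix}.
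\]
The difference at the turn is a diagonal and has rank one. The other differences are invertible by \eqref{eq:nondeg}. So we can choose $\epsilon_j\in\C^4$ with $\Phi_u^j(0)\epsilon_j\ne0$. For all $v\in V$ we put
\[
C_v=(\Phi_v^0\epsilon_0,\ \Phi_v^1\epsilon_1,\ \Phi_v^2\epsilon_2,\ \Phi_v^3\epsilon_3).
\]

Let $\Pi_E,\Pi_N,\Pi_W,\Pi_S$ be the graphs of the values of $\F$ at the eastern, northern, western and southern neighbors of $u$. A shortest path from $u$ to a corner can start in either of two directions. Hence the columns of $C_u(0)$ are nonzero vectors in
\[
\Pi_E\cap\Pi_N,\qquad\Pi_W\cap\Pi_N,\qquad\Pi_E\cap\Pi_S,\qquad\Pi_W\cap\Pi_S.
\]
By \eqref{eq:nondeg} we have $\Pi_N\cap\Pi_S=0$, so two of the columns span $\Pi_E$ and the other two span $\Pi_W$. Since also $\Pi_E\cap\Pi_W=0$, we get $C_u\in GL(4,\OO)$.

Let $v\to w$. If $w$ is closer to $\gamma_j$ than $v$, then $L_{vw}\Phi^j_w=\Phi^j_v$. Otherwise $L_{vw}\Phi^j_w=L_{vw}L_{wv}\Phi^j_v=t\Phi^j_v$. Thus
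\[
L_{vw}C_w=C_vD_{w-v}.
\]
Taking determinants shows that $\det C_v$ is independent of $v$, so every $C_v$ is invertible. It also follows that $\Psi_vC_v=C_oD_v$. Therefore the columns $g_j$ of $C_o$ describe the lattices as claimed.

It remains to adjust the basis. The matrix $\Psi_v$ multiplies $\Omega$ by $t^{|v|}$. Since $g_0,g_1\in\Lambda_{0,l}$ and $g_0,g_2\in\Lambda_{k,0}$, we have $\Omega(g_0,g_1)\in t^l\OO$ and $\Omega(g_0,g_2)\in t^k\OO$. As $\Omega$ is non-degenerate modulo $t$, the element $\Omega(g_0,g_3)$ is a unit. So we can make the two products vanish by adding an element of $t^l\OO g_3$ to $g_1$ and an element of $t^k\OO g_3$ to $g_2$. This does not change the span of $g_0,t^mg_1,t^ng_2,t^{m+n}g_3$ for $m\le k$ and $n\le l$.
\end{proof}

\begin{theorem}\label{thm:pade}
For normal Weierstrass data, the coefficients $\F_{m,n}$ form a null net with non-degenerate Gauss map. Conversely, every normalized null net on the grid with non-degenerate Gauss map arises in this way.
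\end{theorem}

\begin{proof}
Let the data be normal. The odd part of $\det P_v(s)$ is $s$ times the value of $\Omega$ on the two columns of $P_v$. This value is a polynomial in $t$ of degree less than $|v|$, and its coefficient of $t^{|v|-1}$ is $\tr\F_v$. By \eqref{eq:sigma} and \eqref{eq:gram} it is divisible by $t^{|v|}$. Hence $\tr\F_v=0$, that is, $\F_v\in\C^3$.

By normality, a polynomial in $\Sigma_v$ of degree at most $|v|$ equals $P_v$ times its coefficient of $s^{|v|}$. For $u\to v$ we have $t\Sigma_u\subset\Sigma_v\subset\Sigma_u$. So for $u\to v\to w$ and $u\to v'$ we obtain
\begin{equation}\label{eq:linear}
P_w-tP_u=P_v(\F_w-\F_u),\qquad P_v-P_{v'}=P_u(\F_v-\F_{v'}).
\end{equation}
Suppose $u,v,w,v'$ bound a face. Then the first equation holds for both $v$ and $v'$. Subtracting gives
\[
P_u(\F_v-\F_{v'})(\F_w-\F_u)=0 .
\]
Since $P_u$ is monic, $\F$ solves \eqref{eq:kdv}.

Comparing \eqref{eq:linear} with \eqref{eq:recurrence} shows that $P_v=\chi_v$. For $u\to v$ the lattice $\Lambda_v$ is spanned by the columns of $P_v$ and $tP_u$, so $\Lambda_v\subset\Sigma_v$. Their codimensions agree, and hence $\Lambda_v=\Sigma_v$.

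On a face as above, $\F_v=\F_{v'}$ would give $\Lambda_v=\Lambda_{v'}$, and $\F_w=\F_u$ would give $\Lambda_w=t\Lambda_u$. Both contradict \eqref{eq:sigma}, so $\F$ is a null net. Now let $u\to v\to w$ lie on a grid line. By \eqref{eq:sigma}, the matrix $L_{uv}L_{vw}=\Psi_u^{-1}\Psi_w$ equals $D_{w-u}$ up to factors in $GL(4,\OO)$ on both sides. So it has rank two at $t=0$. By \eqref{eq:L0} this is the rank of $\F_w-\F_u$, and \eqref{eq:nondeg} holds.

Conversely, let $\F$ be given and take the basis from Lemma \ref{lem:apartment}. Modulo $t$, the span of $g_0,g_2$ agrees with $\Lambda_{1,0}$ and hence with $\Pi(\F_{1,0})$. So this span is the graph of a matrix $X$ over $\OO$ with $X(0)=\F_{1,0}$. It is Lagrangian, so $\tr X=0$. In the same way $g_0,g_1$ span the graph of a trace-free matrix $Y$ with $Y(0)=\F_{0,1}\neq X(0)$. Both graphs contain $g_0$, so $\det(Y-X)=0$ and $(Y-X)^2=0$. Thus $X,Y$ are Weierstrass data, and the last expression in \eqref{eq:sigma} shows that $\Sigma_v=\Lambda_v$. By Lemma \ref{lem:columns} the data are normal and $P_v=\chi_v$, whose second coefficient is $\F_v$.
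\end{proof}

\begin{remark}
Up to a rotation, all Weierstrass data have the form $Y=X+h\,\nu(\zeta)$, where $h$, $\zeta$ and the three components of $X$ are arbitrary power series with $h(0)\neq0$. Normality is the non-vanishing of finitely many determinants in finitely many of their coefficients. It holds for the data of the Enneper net, and hence for generic data.
\end{remark}

\subsection{All critical points from one P-net}
Combining the results so far, we obtain a converse to Lam's theorem.

\begin{theorem}\label{thm:main}
Let $f:V\to\R^3$ be a regular map on a $k\times l$ grid, $k,l\ge2$, and let $\sigma:F\to\{\pm1\}$. The following are equivalent:
\begin{enumerate}
\item $f$ is a critical point of $\Area_\sigma$ with non-degenerate Gauss map.
\item Up to a translation, $f$ is the real part of a null net with signs $\sigma$ that is given by normal Weierstrass data through \eqref{eq:pade}.
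\item $f$ is the real part of a null net with signs $\sigma$ that is Darboux equivalent to the discrete Enneper net.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{thm:weierstrass} and \ref{thm:pade} show that (1) and (2) are equivalent. By \eqref{eq:diagonal}, Darboux transformations preserve \eqref{eq:nondeg}, so (3) implies (1).

Assume (2). The Enneper net is also given by normal data. Let $g$ and $g'$ be the matrices formed by the bases \eqref{eq:basis} of the two nets. By \eqref{eq:gram} their Gram matrices with respect to $\Omega$ differ by a unit, so $g'g^{-1}\in G$. This element maps the lattices $gD_v\OO^4$ of one net to the lattices $g'D_v\OO^4$ of the other. Theorem \ref{thm:classes} gives (3).
\end{proof}

\begin{corollary}\label{cor:dimension}
The critical points with non-degenerate Gauss map on a $k\times l$ grid depend on exactly $6(k+l)$ real parameters, and so do those with $\sigma\equiv1$. The surfaces from P-nets, together with their associated families, scalings and translations, depend on at most $4(k+l)+5$.
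\end{corollary}

\begin{proof}
We have seen that the lattices of all normalized null nets with non-degenerate Gauss map lie in one $\bar G$-orbit. They fill the Zariski open subset on which $\Lambda_v\cap H_{|v|}=0$ for all $v$. Indeed, every family in the orbit has the form \eqref{eq:sigma} with two Lagrangian summands, and the condition for $|v|=1$ says that these are graphs. The net and its lattices depend holomorphically on each other.

In the basis \eqref{eq:basis}, the stabilizer consists of the $g\in G$ for which no $D_v^{-1}gD_v$ has a pole. Conjugation by $D_{m,n}$ multiplies the eight root spaces of $\mathfrak{sp}(4)$ by $t^{\pm m}$, $t^{\pm n}$, $t^{\pm(m+n)}$ and $t^{\pm(m-n)}$. These four pairs contribute $k$, $l$, $k+l$ and $k+l$ to the codimension of the stabilizer. So the normalized nets form a complex manifold of dimension $3(k+l)$.

Regularity and $\sigma\equiv1$ are open conditions, and the Enneper net satisfies both. Complex translations add six real parameters. Passing to the real part removes six, by Theorem \ref{thm:weierstrass}.

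A P-net has $kl+2(k+l)$ values, and the equations \eqref{eq:pnet} determine $kl$ of them row by row. A complex factor and a real translation add five real parameters.
\end{proof}

\section{Second variation of the total area}\label{sec:second}

Finally, we ask whether the critical points are local minima. Let $f=\Re\F$ be a critical point on a finite quadrilateral surface. For $u:V\to\R^3$ vanishing on the boundary, we write $Q(u)$ for the second derivative of $\Area_\sigma(f+\varepsilon u)$ at $\varepsilon=0$.

\begin{proposition}
With $\xi=u_3-u_1$ and $\eta=u_4-u_2$ on each face,
\begin{equation}\label{eq:hessian}
Q(u)=\sum_{\phi\in F}\left(\frac{|\tau_\phi\langle\xi,N_\phi\rangle-\langle\eta,N_\phi\rangle|^2}{2\Im\tau_\phi}+\det(N_\phi,\xi,\eta)\right).
\end{equation}
In particular, all surfaces in an associated family have the same second variation.
\end{proposition}

\begin{proof}
Put $a=f_3-f_1$ and $b=f_4-f_2$. The second derivative of $\vec A$ is $\xi\times\eta$. The component of its first derivative orthogonal to $N$ is $w=\frac12N\times(\langle\xi,N\rangle b-\langle\eta,N\rangle a)$. So the second derivative of $\sigma|\vec A|$ is $\sigma|w|^2/|\vec A|+\det(N,\xi,\eta)$. We substitute $b=(\Re\tau)a+(\Im\tau)N\times a$ and $\sigma|\vec A|=\frac12|a|^2\Im\tau$. The result depends only on $N$ and $\tau$, which do not change in the associated family.
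\end{proof}

\begin{theorem}\label{thm:index}
Every critical point with non-degenerate Gauss map on a $k\times l$ grid has Morse index greater than $\frac12(kl-7k-7l)$. In particular, for $k,l\geq14$ none of them is a local minimum, including those from P-nets.
\end{theorem}

\begin{proof}
We may assume that $k,l\ge3$ and that at least half of the interior vertices are black. Let $W$ be the space of variations that vanish at the white vertices and satisfy $\langle\xi,N_\phi\rangle=0$ on every face. Then
\[
\dim W\geq\tfrac32(k-1)(l-1)-kl,
\]
and $Q$ vanishes on $W$ by \eqref{eq:hessian}. Hence the index of $Q$ is at least $\dim W-\dim(W\cap\ker Q)$.

Let $u\in W\cap\ker Q$. On each face we can write $\xi-iN_\phi\times\xi=\lambda_\phi(\F_3-\F_1)$ with $\lambda_\phi\in\C$. Pairing $u$ with the variations supported at an interior white vertex $v$ gives $\sum_{\phi\ni v}N_\phi\times\delta_\phi u(v)=0$. So the four null vectors $p_j=\delta_{\phi_j}\F(v)$ around $v$ satisfy
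\[
\sum_jp_j=\sum_j\lambda_{\phi_j}p_j=0 .
\]
If they span $\C^3$, then all four $\lambda_{\phi_j}$ are equal. Otherwise they lie in a plane, which contains at most two null lines. Consecutive $p_j$ are not parallel, so in this case $p_3=-p_1$ and $p_4=-p_2$. In both cases $\lambda$ has the same value on opposite faces at $v$.

Thus $\lambda$ is constant along each diagonal line of the grid that contains an interior white vertex. There are at most $k+l-2$ such lines. If $\lambda$ vanishes along all of them, then $u$ is constant on the set of neighbors of the interior white vertices. This set contains all interior black vertices and a boundary vertex, so $u=0$. Therefore $\dim(W\cap\ker Q)\le2(k+l-2)$, and the index is at least $\frac12(kl-7k-7l+11)$.
\end{proof}

\end{document}
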